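\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\trT}{{}^tT}
\newcommand{\ua}{\mathbf{a}}
\newcommand{\ub}{\mathbf{b}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\ualpha}{{\boldsymbol{\alpha}}}
\newcommand{\ubeta}{{\boldsymbol{\beta}}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Approximation with angular constraints]
{A short proof of the Champagne--Roy theorem on approximation with angular constraints}
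\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Champagne and Roy found the optimal exponent in Dirichlet's theorem on a linear
form when the integer points must lie at a small angle from a given subspace of
$\bR^n$. We give a short elementary proof of their theorem, valid for every
acute angle. For the optimality, we replace their construction in parametric
geometry of numbers by a linear form in which some coefficients are explicit
lacunary series and the others are chosen at random.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\uu$ be a point of $\bR^n$ with $\bQ$-linearly independent coordinates.
By Dirichlet's theorem, the product $|\ux\cdot\uu|\,\norm{\ux}^{n-1}$ stays
bounded on some infinite set of points $\ux\in\bZ^n$, where $\norm{\ }$ is the
Euclidean norm. The exponent $n-1$ has to be lowered if $\ux$ is confined to a
cone around a proper subspace $V$. Champagne and Roy \cite[Theorem 1.1]{CR}
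determined by how much. The purpose of this paper is to give a simpler proof of
their result. In its statement, $\dist(\ux,V)$ is the sine of the angle
between $\ux\ne0$ and $V$.

\begin{theorem}[Champagne--Roy]
\label{thm:main}
Let $m\ge1$ and $n\ge m+2$ be integers, let $V$ be an $(m+1)$-dimensional
subspace of\/ $\bR^n$, and put $\rho=(m+\sqrt{m^2+4m})/2$.
\begin{itemize}
\item[$1)$] If $\uu\in\bR^n$ has $\bQ$-linearly independent coordinates and if
$\delta,\epsilon>0$, then some non-zero $\ux\in\bZ^n$ satisfies
\[
 \dist(\ux,V)\le\delta \et |\ux\cdot\uu|\le\epsilon\norm{\ux}^{-\rho}.
\]
\item[$2)$] If $\psi\colon[1,\infty)\to(0,\infty)$ is non-decreasing and
unbounded and if $0<\delta<1$, then there is a point $\uu\in\bR^n$ with
$\bQ$-linearly independent coordinates for which the system
\begin{equation}
\label{eq:main}
 \dist(\ux,V)\le\delta \et
 |\ux\cdot\uu|\le\psi(\norm{\ux})^{-1}\norm{\ux}^{-\rho}
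\end{equation}
has only finitely many non-zero solutions $\ux\in\bZ^n$.
\end{itemize}
\end{theorem}

In \cite{CR}, part 2) is stated for $\delta=1/\max\{4n,24(n-m)\}$. Our
argument gives every $\delta<1$ at no extra cost. The number $\rho$ enters
only through the relation
\begin{equation}
\label{eq:rho}
 \rho-m=m/\rho,
\end{equation}
which implies that $\rho>m$ and $\rho\ge1+1/\rho$.

Part 1) goes back to Schmidt \cite{Sc1976} for $n=3$ and to Thurnheer
\cite{Th} for $n=m+2$. For $n=3$, Moshchevitin \cite{Mo2012} showed that the
exponent cannot be raised arbitrarily close to $2$, and Roy \cite{Ro} then
proved part 2), with arbitrarily wide cones. Champagne treated $m=1$ and all
$n$ in his 2021 thesis (see \cite[Section 1]{CR}). The only earlier proof of
the general case that we know is that of \cite{CR}, where most of the work
goes into part 2). It consists in proving a realization theorem for rigid
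$n$-systems with angular constraints, approximating a suitable generalized
$n$-system by a rigid one, and analyzing the successive minima attached to the
resulting point.

None of these steps occurs here. In particular, we neither use nor reprove the
realization theorem, which has an interest of its own. We write down the point
$\uu$ directly, and all the estimates on it come from cutting one series at
one term. The only outside facts that we use are the following (see
\cite[Chapters I and II]{Sc1980} for the first two).
\begin{itemize}
\item Minkowski's theorem: a compact symmetric convex subset of $\bR^d$ of
volume at least $2^dD$ contains a non-zero point of any lattice of
covolume $D$.
\item The convergents $p/q$ of a continued fraction $\theta$, computed by the
usual recurrence, are in lowest terms and satisfy $|\theta-p/q|\le q^{-2}$.
\item The Borel--Cantelli lemma: if the measures of a sequence of sets have a
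finite sum, then almost every point lies in only finitely many of these sets.
\end{itemize}

Section \ref{sec:form} describes the construction. In Section \ref{sec:red}, a
single lemma reduces each part of Theorem \ref{thm:main} to the case of one
particular cone. These two cases are settled in Sections \ref{sec:proof}
and~\ref{sec:Th}.

\section{A linear form built from lacunary series}
\label{sec:form}

Let $m$, $n$, $\rho$ be as in Theorem \ref{thm:main}, and let $r=n-m$. We write
the points of $\bR^n$ as
\[
 \ux=(x_0,\uy,\uz)\in\bR\times\bR^{m-1}\times\bR^r,
\]
the middle block being absent when $m=1$, and we denote the maximum norm by
$|\ |$. The equations $z_1=\cdots=z_r$ define a subspace $V_0$ of dimension
$m+1$, whose non-zero points lie in the open set
\[
 \cU_0=\big\{\ux\in\bR^n\,;\ |z_j-z_k|<|\ux|/2
   \ \text{ for } 1\le j,k\le r\big\}.
\]

Fix a non-decreasing unbounded function $\varphi\colon[1,\infty)\to(0,\infty)$.
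Starting from $Q_0=1$, define for $i=1,2,\dots$
\begin{equation}
\label{eq:def}
 a_i=\lceil 4^iQ_{i-1}^{\,\rho}\rceil,\qquad
 \theta_i=\frac{p_i}{q_i}=[0;a_i,1,\dots,1],\qquad
 Q_i=q_iQ_{i-1}.
\end{equation}
Here $p_i/q_i$ is in lowest terms, and the number of $1$'s in the continued
fraction is taken so large that
\begin{equation}
\label{eq:growth}
 \varphi(q_i)\ge 4^iQ_{i-1}^{\,\rho+1}.
\end{equation}
Since $q_i\ge a_i>Q_{i-1}$, the sequences $(q_i)$ and $(Q_i)$ are strictly
increasing. We define $\ubeta=(\beta_1,\dots,\beta_r)$ by
\begin{equation}
\label{eq:beta}
 \beta_j=\sum_{\substack{i\ge1\\ i\equiv j \bmod r}}\frac{p_i}{q_1q_2\cdots q_i}.
\end{equation}
The term of index $i$ is
\begin{equation}
\label{eq:term}
 \frac{p_i}{Q_i}=\frac{\theta_i}{Q_{i-1}}\le\frac{1}{a_iQ_{i-1}}
 \le\frac{1}{4^iQ_{i-1}^{\,\rho+1}},
\end{equation}
so the series converge and $\beta_1+\cdots+\beta_r\le1/3$.

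\begin{theorem}
\label{thm:form}
For almost every $\ualpha\in[0,1]^{m-1}$, the point $\uu=(1,\ualpha,\ubeta)$
has $\bQ$-linearly independent coordinates, and there is a constant $c>0$ such
that
\begin{equation}
\label{eq:form}
 |\ux\cdot\uu|\ge c\,\varphi(|\ux|)^{-1}|\ux|^{-\rho}
 \quad\text{for each $\ux\in\cU_0\cap\bZ^n$.}
\end{equation}
When $m=1$, this is asserted for the point $\uu=(1,\ubeta)$.
\end{theorem}

Several ingredients of this construction have precedents. Modifying one
coordinate at a time by rapidly decreasing amounts is Khintchine's method for
producing singular vectors \cite{Kh}, and interlaced lacunary series serve
a similar purpose in \cite{Schl}. The large partial quotient followed by
bounded ones is a one-dimensional version of the coarse and fine adjustments in
\cite[Section 3]{Ro}. The cyclic use of $r$ directions, with a subspace in
diagonal position, and the growth rates are modelled on \cite[Section 6]{CR}.
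Generic coordinates are adjoined to a singular vector in \cite{Mo2007}, for a
question on best approximations. What we add is the observation that
\eqref{eq:beta} and a random $\ualpha$ already attain the critical exponent.
Thus no integer points have to be constructed, and no angles or successive
minima have to be controlled.

\section{Reduction of Theorem \ref{thm:main} to two particular cones}
\label{sec:red}

By a \emph{cone} in $\bR^d$ we mean a set of non-zero points which is stable
under multiplication by positive numbers.

\begin{lemma}
\label{lem:cone}
Let $d\le n$, let $\cC$ be a cone in $\bR^d$ whose unit vectors form a compact
set, and let $\cU$ be an open cone in $\bR^n$. If some linear map
$\bR^d\to\bR^n$ sends $\cC$ into $\cU$, then so does some injective linear map
$T$ with $T(\bZ^d)\subseteq\bZ^n$.
\end{lemma}

\begin{proof}
By compactness, the $n\times d$ matrices which send the unit vectors of $\cC$
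into $\cU$ form an open set. Being non-empty, it contains a rational matrix of
rank $d$. Multiply this matrix by a positive common denominator of its entries.
\end{proof}

For such a map $T$, we fix $\kappa\ge1$ with $\norm{T\ux}\le\kappa\norm{\ux}$
for all $\ux$. The transpose of $T$ satisfies $\ux\cdot\trT\uu=T\ux\cdot\uu$.
Hence, if $\uu$ has $\bQ$-linearly independent coordinates, then so has
$\trT\uu$. Integer changes of variables are also used in \cite[Section 4]{CR}.
The reduction below is shorter because we never ask $T$ to be unimodular.

\subsection*{Proof of Theorem \ref{thm:main}, part 1)}
Take $d=m+2$, let $\cC$ be the cone $|x_d|\le\norm{\ux}/2$ in $\bR^d$, and let
$\cU$ be the cone $\dist(\ux,V)<\delta$ in $\bR^n$. A linear map with image $V$
whose kernel is the last coordinate axis sends $\cC$ into $\cU$. Let $T$ be
given by Lemma \ref{lem:cone}. Theorem \ref{thm:Th} below, applied to
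$\trT\uu$, yields $\ux\in\cC\cap\bZ^d$ with
\[
 |T\ux\cdot\uu|\le\epsilon\kappa^{-\rho}\norm{\ux}^{-\rho}
 \le\epsilon\norm{T\ux}^{-\rho}.
\]
The point $T\ux\in\cU\cap\bZ^n$ is as required. \qed

\subsection*{Proof of Theorem \ref{thm:main}, part 2)}
Take $d=n$ and let $\cC$ be the cone $\dist(\ux,V)\le\delta$. It does not meet
$V^\perp$ because $\delta<1$. So a linear map with kernel $V^\perp$ and image
$V_0$ sends $\cC$ into $\cU_0$. Let $T$ be given by Lemma \ref{lem:cone}, and
let $\uu_0$ be a point given by Theorem \ref{thm:form} for
$\varphi(t)=\psi(\max\{1,t/\kappa\})^{1/2}$. Then $\uu=\trT\uu_0$ has
$\bQ$-linearly independent coordinates. For $\ux\in\cC\cap\bZ^n$ we have
$1\le|T\ux|\le\kappa\norm{\ux}$, and so
\[
 |\ux\cdot\uu|=|T\ux\cdot\uu_0|
 \ge c\kappa^{-\rho}\psi(\norm{\ux})^{-1/2}\norm{\ux}^{-\rho}.
\]
Thus \eqref{eq:main} forces $\psi(\norm{\ux})\le\kappa^{2\rho}/c^2$, which
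bounds $\norm{\ux}$. \qed

\section{Proof of Theorem \ref{thm:form}}
\label{sec:proof}

We keep the notation of Section \ref{sec:form}. The constants implied by $\ll$
and $\gg$ depend only on $m$ and $\varphi(1)$.

Let $x_0\in\bZ$ and $\uz\in\bZ^r$, and extend $z_1,\dots,z_r$ to a sequence of
period $r$, so that $\uz\cdot\ubeta=\sum_{h\ge1}z_hp_h/Q_h$. Cut this series at
any index $i\ge1$. The terms with $h<i$ are integer multiples of $1/Q_{i-1}$,
and those with $h>i$ are bounded by means of \eqref{eq:term}. This gives
\begin{equation}
\label{eq:cut}
 x_0+\uz\cdot\ubeta=\frac{\ell+z_i\theta_i}{Q_{i-1}}+\eta
 \quad\text{with}\quad \ell\in\bZ \et |\eta|\le\frac{|\uz|}{2Q_i^{\,\rho+1}}.
\end{equation}
We use this formula twice, first for the points with $\uy=0$ and then for the
others. The first use requires the following standard estimate.

\begin{lemma}
\label{lem:cf}
For any integers $i\ge1$, $k$ and $\ell$ with $0<k<q_i$, we have
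\[
 |k\theta_i-\ell|\ge
 \begin{cases}
  k/(2a_i)&\text{if $k\le a_i/2$,}\\
  1/(8k)&\text{if $k>a_i/2$.}
 \end{cases}
\]
\end{lemma}

\begin{proof}
In the first case, we have $k/(2a_i)\le k\theta_i\le k/a_i\le 1/2$, and the
bound follows. In the second case, let $p/q$ be the first convergent of
$\theta_i$ with $q\ge\min\{2k,q_i\}$. The denominators of the convergents are
$1,a_i,a_i+1,\dots,q_i$, and each one after $a_i$ is at most twice its
predecessor. As $a_i<2k$, we get $k<q\le4k$, and in particular
$|kp/q-\ell|\ge1/q$. Moreover $k|\theta_i-p/q|\le1/(2q)$, since either
$q\ge2k$ or $p/q=\theta_i$. Hence $|k\theta_i-\ell|\ge1/(2q)\ge1/(8k)$.
\end{proof}

\begin{proposition}
\label{prop:beta}
The numbers $1,\beta_1,\dots,\beta_r$ are linearly independent over $\bQ$.
Moreover, if $\uz\in\bZ^r$ satisfies $R:=|\uz|\ge q_1$ and $|z_j|\ge R/2$ for
$j=1,\dots,r$, then
\[
 |x_0+\uz\cdot\ubeta|\gg\varphi(R)^{-1}R^{-\rho}
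 \quad\text{for each $x_0\in\bZ$.}
\]
\end{proposition}

\begin{proof}
Suppose that $z_i\ne0$ and $|\uz|<q_i$. Then the main term in \eqref{eq:cut} is
a non-zero integer multiple of $1/Q_i$, while $|\eta|\le1/(2Q_i)$. Therefore
\begin{equation}
\label{eq:half}
 |x_0+\uz\cdot\ubeta|\ge\frac{|\ell+z_i\theta_i|}{2Q_{i-1}}>0.
\end{equation}
Every non-zero $\uz\in\bZ^r$ admits such an index $i$, and this proves the
first assertion.

For the second, choose $i\ge2$ with $q_{i-1}\le R<q_i$, and combine
\eqref{eq:half} with Lemma \ref{lem:cf} for $k=|z_i|\in[R/2,R]$. If
$k\le a_i/2$, we obtain $|x_0+\uz\cdot\ubeta|\ge R/(8a_iQ_{i-1})$. This
suffices because, by \eqref{eq:def} and \eqref{eq:growth},
\[
 a_iQ_{i-1}\le 2\cdot4^iQ_{i-2}^{\,\rho+1}q_{i-1}^{\,\rho+1}
 \le 8\varphi(q_{i-1})q_{i-1}^{\,\rho+1}\le8\varphi(R)R^{\rho+1}.
\]
If $k>a_i/2$, then $Q_{i-1}^{\,\rho}\le a_i/4\le R$, and we obtain
\[
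 |x_0+\uz\cdot\ubeta|\ge\frac{1}{16RQ_{i-1}}\ge\frac{1}{16R^{1+1/\rho}}
 \ge\frac{1}{16R^{\rho}}.
\]
This also suffices, as $\varphi(R)\ge\varphi(1)$.
\end{proof}

For the points with $\uy\ne0$, no angular constraint is needed.

\begin{proposition}
\label{prop:alpha}
Suppose that $m\ge2$. For almost every $\ualpha\in[0,1]^{m-1}$, the point
$\uu=(1,\ualpha,\ubeta)$ has the following property. If $R$ is a large enough
power of $2$, then $|\ux\cdot\uu|>R^{-\rho}$ for each
$\ux=(x_0,\uy,\uz)\in\bZ^n$ with $|\ux|\le R$ and $\uy\ne0$.
\end{proposition}

\begin{proof}
In this proof, $R$ runs through $1,2,4,\dots$, and $\mu$ is the Lebesgue
measure on $\bR/\bZ$. Let $E_R$ be the set of points of $\bR/\bZ$ at distance
at most $R^{-\rho}$ from $\uz\cdot\ubeta$ for some $\uz\in\bZ^r$ with
$|\uz|\le R$. If the conclusion fails for $R$, then $-\uy\cdot\ualpha\in E_R$
for some non-zero $\uy\in\bZ^{m-1}$ with $|\uy|\le R$. For fixed $\uy\ne0$, the
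points $\ualpha$ with this property form a set of measure $\mu(E_R)$. By the
Borel--Cantelli lemma, it is therefore enough to show that
\begin{equation}
\label{eq:sum}
 \sum_R R^{m-1}\mu(E_R)<\infty.
\end{equation}

Suppose that $Q_{i-1}\le R<Q_i$ and write $Q=Q_{i-1}$. By \eqref{eq:cut}, each
point of $E_R$ lies within $2R^{-\rho}$ of one of the points
\[
 (\ell+k\theta_i)/Q\qquad(k,\ell\in\bZ,\ \ 0\le\ell<Q,\ \ |k|\le R).
\]
There are at most $3QR$ such points, so $\mu(E_R)\le12QR^{1-\rho}$. Also, each
of them lies within $R/(a_iQ)$ of one of the $Q$ points $\ell/Q$, so
$\mu(E_R)\le2R/a_i+4QR^{-\rho}$. Using $Q\le R$ and \eqref{eq:rho}, we deduce
that
\[
 R^{m-1}\mu(E_R)\ll\min\{R^m/a_i,\ QR^{-m/\rho}\}+R^{-m/\rho}.
\]
The last term has a finite sum over all $R$. To sum the minimum for a fixed
$i$, we split the range at $Y=(2^iQ^\rho)^{1/m}$ and find two geometric series:
\[
 \sum_{R\le Y}\frac{R^m}{a_i}+\sum_{R>Y}\frac{Q}{R^{m/\rho}}
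 \ll\frac{Y^m}{a_i}+\frac{Q}{Y^{m/\rho}}\le2^{-i}+2^{-i/\rho}.
\]
Summing over $i\ge1$ gives \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:form}]
If $m\ge2$, let $\ualpha$ be as in Proposition \ref{prop:alpha}. If $m=1$, only
the case $\uy=0$ occurs below. Let $\ux=(x_0,\uy,\uz)\in\bZ^n$ be non-zero. We
have $\ux\cdot\uu\ne0$, by Proposition \ref{prop:beta} if $\uy=0$, and by
Proposition \ref{prop:alpha} with $R$ large if $\uy\ne0$. So the coordinates of
$\uu$ are linearly independent over $\bQ$.

It follows that, in proving \eqref{eq:form}, we may assume that $|\ux|$ is
large. We may also assume that $|\ux\cdot\uu|\le1/2$. If $\uy\ne0$,
Proposition \ref{prop:alpha} with $|\ux|\le R<2|\ux|$ gives
$|\ux\cdot\uu|>(2|\ux|)^{-\rho}$, which is enough. If $\uy=0$, then
$|x_0|\le1/2+|\uz|/3<|\ux|$, and thus $|\ux|=|\uz|$. The condition
$\ux\in\cU_0$ now implies that $|z_j|\ge|\uz|/2$ for each $j$, and Proposition
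\ref{prop:beta} applies.
\end{proof}

\section{A short proof of Thurnheer's theorem}
\label{sec:Th}

It remains to prove the following case of \cite[Theorem 1 (b)]{Th}.

\begin{theorem}[Thurnheer]
\label{thm:Th}
Let $n=m+2$, let $\uu\in\bR^n$ have $\bQ$-linearly independent coordinates, and
let $\epsilon>0$. Then some non-zero $\ux=(x_1,\dots,x_n)\in\bZ^n$ satisfies
$|x_n|\le\norm{\ux}/2$ and $|\ux\cdot\uu|\le\epsilon\norm{\ux}^{-\rho}$.
\end{theorem}

The strategy is that of Schmidt \cite{Sc1976}. The estimate \eqref{eq:unif}
below is due to him and to Thurnheer (see \cite[Section 7]{CR}). The use of the
plane lattice spanned by two good approximations also comes from his proof, as
presented in \cite{Mo2009}. By looking at a shortest vector of that lattice, we
avoid the study of the sequence of minimal points made in \cite{Mo2009}
and~\cite{CR}.

After rescaling $\uu$ and $\epsilon$, we may assume that the first coordinate
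of $\uu$ is $1$. Suppose that the theorem fails, so that each non-zero
$\ux\in\bZ^n$ satisfies
\begin{equation}
\label{eq:hyp}
 |x_n|\le\norm{\ux}/2\quad\Longrightarrow\quad
 |\ux\cdot\uu|\,\norm{\ux}^\rho>\epsilon.
\end{equation}

\begin{lemma}
\label{lem:pair}
There is a constant $C>0$ such that, for arbitrarily large values of $X$, there
are linearly independent points $\ua,\ub\in\bZ^n$ with
$\norm{\ua},\norm{\ub}\le X$ and $|\ua\cdot\uu|,|\ub\cdot\uu|\le CX^{-\rho-1}$.
\end{lemma}

\begin{proof}
Put $Y=\tau X^{\rho/m}$, where $\tau>0$ is fixed below. As $\rho>m$, we have
$1\le X\le Y$ for all large $X$. Minkowski's theorem gives a non-zero
$\ux\in\bZ^n$ with
\[
 |\ux\cdot\uu|\le2X^{-1}Y^{-m},\qquad |x_2|,\dots,|x_{m+1}|\le Y,
 \qquad |x_n|\le X/2.
\]
Then $\norm{\ux}\le c_1Y$ with $c_1$ depending only on $\uu$, and
\eqref{eq:rho} yields
\[
 |\ux\cdot\uu|\,\norm{\ux}^\rho\le2c_1^\rho X^{-1}Y^{m/\rho}
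 =2c_1^\rho\tau^{m/\rho}.
\]
We fix $\tau$ so that the last number is $\epsilon$. Then \eqref{eq:hyp} forces
$\norm{\ux}<2|x_n|\le X$. Thus, with $C=4\tau^{-m}$, the system
\begin{equation}
\label{eq:unif}
 0<\norm{\ux}\le X,\qquad|\ux\cdot\uu|\le (C/2)X^{-\rho-1}
\end{equation}
has an integer solution for every large $X$.

Let $\ua$ be a solution for some large value $X_1$, divided by the greatest
common divisor of its coordinates. Define $X>X_1$ by
$|\ua\cdot\uu|=CX^{-\rho-1}$, and let $\ub$ be a solution for this $X$. Since
$0<|\ub\cdot\uu|<|\ua\cdot\uu|$ and $\ua$ is primitive, the points $\ua$ and
$\ub$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Th}]
Let $X$, $\ua$, $\ub$ be as in Lemma \ref{lem:pair}. The plane lattice
$\Lambda=\bZ\ua+\bZ\ub$ has covolume $D=\norm{\ua\wedge\ub}\ge1$. For
$\ux=s\ua+t\ub\in\Lambda$, we have $|s|D=\norm{\ux\wedge\ub}$ and
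$|t|D=\norm{\ux\wedge\ua}$. Therefore
\begin{equation}
\label{eq:plane}
 \max\{|s|,|t|\}\le X\norm{\ux}/D \et
 |\ux\cdot\uu|\le2CX^{-\rho}\norm{\ux}/D.
\end{equation}
Let $\uw$ be a shortest non-zero point of $\Lambda$, and let
$\lambda=\norm{\uw}$. The first inequality in \eqref{eq:plane}, applied to
$\uw$, gives $D\le\lambda X$.

Choose an orthonormal basis $(\uv,\uv')$ of the plane spanned by $\Lambda$ such
that the last coordinate of $\uv$ is $0$. By Minkowski's theorem, there is a
non-zero $\ux\in\Lambda$ with
\[
 |\ux\cdot\uv|\le2D/\lambda \et |\ux\cdot\uv'|\le\lambda/2.
\]
Since $\norm{\ux}\ge\lambda$, we get $|x_n|\le|\ux\cdot\uv'|\le\norm{\ux}/2$,
and hence $\norm{\ux}\le2|\ux\cdot\uv|\le4D/\lambda\le4X$. Now \eqref{eq:hyp}
and \eqref{eq:plane} give
\[
 \epsilon<|\ux\cdot\uu|\,\norm{\ux}^\rho
 \le2CX^{-\rho}\,(4/\lambda)\,(4X)^\rho=2\cdot4^{\rho+1}C/\lambda.
\]
So $\lambda$ is bounded independently of $X$, and $\uw$ belongs to a fixed
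finite set. But \eqref{eq:plane} also gives
$0<|\uw\cdot\uu|\le2C\lambda X^{-\rho}$, which is impossible when $X$ is large
enough. This proves Theorem \ref{thm:Th}, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
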